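\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\PBD}{\mathcal{P}_{\overline{\mathcal{BD}}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Linear dynamics and multiple recurrence: Bohr sets, essential idempotents and copies of $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiple recurrence of frequently and reiteratively hypercyclic operators has so far been deduced from Szemer\'edi's theorem and its refinements. We show that the geometry of the space decides whether more is true. If $X^*$ does not contain $\ell^1$, in particular if $X$ is reflexive, then $T^{-n_0}U\cap\dots\cap T^{-n_r}U\ne\emptyset$ as soon as the pairwise differences $n_i-n_j$ lie in a certain Bohr neighbourhood of zero and avoid a set of Banach density zero. The proof does not use Szemer\'edi's theorem, and the statement is false for non-linear maps. We also obtain a recurrence theorem of polynomial Hales--Jewett type. If $X$ does not contain $\ell^1$, a weaker Bohr structure persists, described by essential idempotents of $\beta\N$. On $\ell^1$ itself nothing beyond Szemer\'edi's theorem holds: the sets of multiple recurrence for frequently hypercyclic operators are exactly the sets of measurable multiple recurrence. Among spaces with an unconditional basis, these results characterize reflexivity and the absence of $\ell^1$.
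\end{abstract}

KEYWORDS: \emph{frequently hypercyclic operator, reiteratively hypercyclic operator, multiple recurrence, Bohr set, essential idempotent}

\section{Introduction}

We study the times at which a linear operator brings an open set back to itself several times over. Costakis and Parissis \cite{CP} observed that, by Szemer\'edi's theorem, every frequently hypercyclic operator is topologically multiply recurrent. Puig \cite{Pu} weakened the hypothesis to one of positive upper Banach density. Using a theorem of Bergelson and McCutcheon, he showed that the set of multiple return times then belongs to every essential idempotent of $\beta\N$.

For the iterates of one operator, both arguments apply a density theorem to the visiting times of an orbit, and they would work for any continuous map. A basic question remains. Does linearity contribute anything, or is the multiple recurrence of operators just Szemer\'edi's theorem in another language? We show that both answers occur. On reflexive spaces, recurrence of every order is governed by rotations. On $\ell^1$, every obstruction to multiple recurrence in sets of positive density is realized by a frequently hypercyclic operator. The space $c_0$ lies strictly between the two.

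\subsection{Preliminaries and main results}

Throughout, $X$ is a separable Banach space, real or complex, and $T$ is a bounded operator on $X$. The letter $U$ always denotes a non-empty open set, and $N(x,U)=\{n\ge0:T^nx\in U\}$. The operator $T$ is \emph{frequently} (respectively \emph{reiteratively}) \emph{hypercyclic} if, for some $x$, all the sets $N(x,U)$ have positive lower density (respectively positive upper Banach density). As in \cite{Pu}, $T$ has \emph{property} $\PBD$ if for each $U$ there is an $x$ such that $N(x,U)$ has positive upper Banach density. This property is also called almost reiterative recurrence \cite{CM}.

A \emph{polynomial pattern} is a tuple $p=(p_0,\dots,p_r)$ of distinct integer polynomials which vanish at $0$ and are non-negative on $\N$. Put
\[
N_p(U)=\{k\in\Z_+: T^{-p_0(k)}U\cap\dots\cap T^{-p_r(k)}U\neq\emptyset\},
\]
and write $N_r(U)$ when $p=(0,k,\dots,rk)$. An idempotent of $\beta\N$ is \emph{essential} if all its members have positive upper Banach density, and $\D^*$ is the intersection of the essential idempotents. For $A\subseteq\Z_+$ and $t\ge0$ we write $A-t=\{h\in\N:t+h\in A\}$.

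\begin{theorem}[\cite{CP,Pu}]\label{known}
If $T$ has property $\PBD$, then $N_r(U)\cap\N\in\D^*$ for all $U$ and $r$.
\end{theorem}

Any theorem on progressions in dense sets transfers to operators in the same way. The finest descriptions of their common differences involve nilsystems \cite{BHK,HSY}. Recall that a \emph{Bohr neighbourhood} is a set
\[
B=\{n\in\Z:|\lambda_j^n-1|<\delta,\ j=1,\dots,l\},\qquad |\lambda_j|=1,\ \delta>0 .
\]
By F\o lner's theorem \cite{Fo}, $N_1(U)$ contains the positive part of a Bohr neighbourhood, up to a set of density zero. For non-linear systems this fails already when $r=2$, by an example of Furstenberg \cite[p.~177]{Fu}. If $\alpha$ is irrational and $\norm{\cdot}_\T$ is the distance to $\Z$, then
\begin{equation}\label{furst}
m,\,m+k,\,m+2k\in\{n:\norm{n^2\alpha/2}_\T<c\}\quad\Longrightarrow\quad\norm{k^2\alpha}_\T<4c .
\end{equation}

Call $Z\subseteq\Z$ \emph{thin} if $Z\subseteq\{n:|\widehat\sigma(n)|\ge1\}$ for some finite complex measure $\sigma$ on the circle without atoms. By Wiener's lemma, thin sets have Banach density zero. For a Bohr neighbourhood $B$ and a pattern $p$, put
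\[
B_p=\{k\in\Z_+:p_i(k)-p_j(k)\in B\text{ for all }i,j\}.
\]
For $p=(0,k,\dots,rk)$, this is the non-negative part of a Bohr neighbourhood.

Our main result concerns operators with the following property.
\begin{itemize}
\item[(H)] Either $T$ has property $\PBD$ and $X^*$ contains no copy of $\ell^1$, or $T$ has an invariant Borel probability measure with full support.
\end{itemize}
This includes all frequently and all reiteratively hypercyclic operators on reflexive spaces.

\begin{theorem}\label{main}
Let $T$ satisfy \textup{(H)}. For all $U$ and $r$ there are a Bohr neighbourhood $B$ and a thin set $Z$ such that
\[
T^{-n_0}U\cap T^{-n_1}U\cap\dots\cap T^{-n_r}U\ne\emptyset
\]
whenever $n_0,\dots,n_r\in\Z_+$ satisfy $n_i-n_j\in B\setminus Z$ for all $i\ne j$. In particular, $B_p\setminus N_p(U)$ has Banach density zero for every polynomial pattern $p=(p_0,\dots,p_r)$.
\end{theorem}

The times $n_i$ need not have any arithmetic structure, and the condition on them involves only pairs. If the unimodular eigenvectors of $T$ span a dense subspace, the conclusion is immediate. However, recent examples \cite[\S21]{Zh} show that even on Hilbert space one can count neither on such eigenvectors nor on invariant measures with finite moments. Our proof needs neither.

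A \emph{set-polynomial} of degree at most $d$ on a set $I$, with values in an abelian group, is a map
\[
p(\gamma)=\sum_{F\subseteq\gamma,\ 1\le|F|\le d}c_F
\]
defined on the finite subsets $\gamma$ of $I$ (compare \cite{BL}).

\begin{theorem}\label{HJ}
Let $T$ satisfy \textup{(H)}. For all $U$, $r$ and $d$ there is an $N$ with the following property. For any set-polynomials $p_0,\dots,p_r$ of degree at most $d$ on $\{1,\dots,N\}$ with non-negative integer values, there is a non-empty $\gamma$ such that $\bigcap_iT^{-p_i(\gamma)}U\ne\emptyset$.
\end{theorem}

In particular, for every polynomial pattern $p$ the set $N_p(U)$ is $\mathrm{IP}_N^*$ for some $N$: it contains a non-empty subsum of any $N$ positive integers. For measure preserving systems, such a finitary form of the IP polynomial Szemer\'edi theorem \cite{BMc} is conjectural. It would follow from the density polynomial Hales--Jewett conjecture \cite{Be96,BZ}. Theorem \ref{HJ} proves the statement for operators and does not address the measure theoretic one.

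Under a weaker assumption on the space, Theorem \ref{known} holds not only at the origin but at every point of a Bohr neighbourhood.

\begin{theorem}\label{tame}
Suppose that $X$ contains no copy of $\ell^1$ and that $T$ has property $\PBD$. For all $U$ and $r$ there is a Bohr neighbourhood $B$ such that, for every polynomial pattern $p=(p_0,\dots,p_r)$,

i) $N_p(U)-t\in\D^*$ for every $t\in B_p$;

ii) $B_p\setminus N_p(U)$ is not piecewise syndetic.
\end{theorem}

These results are sharp in the following sense.

\begin{theorem}\label{examples}
i) Let $r\ge2$ and let $E\subseteq\N$ have positive upper Banach density. There are a frequently hypercyclic operator on $\ell^1$ and a set $U$ such that every $k\in N_r(U)$ is the common difference of an $(r+1)$-term progression in $E$.

ii) There are a frequently hypercyclic operator on $c_0$ and a set $U$ such that $(B\cap\N)\setminus N_2(U)$ has positive upper Banach density for every Bohr neighbourhood $B$.

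iii) There are an operator with property $\PBD$ on a Hilbert space and a set $U$ such that $(B\cap\N)\setminus N_1(U)\neq\emptyset$ for every Bohr neighbourhood $B$.
\end{theorem}

Part i) is a converse to the argument of Costakis and Parissis. For $r\ge2$, a set $R\subseteq\N$ meets all the sets $N_r(U)$ of all frequently hypercyclic operators on $\ell^1$ \emph{if and only if} Szemer\'edi's theorem holds for $(r+1)$-term progressions with difference in $R$.

The table gives the size of the exceptional set $(B\cap\N)\setminus N_r(U)$ for the best choice of $B$.

\begin{center}
\begin{tabular}{l|l|l}
space & the exceptional set is & but it can be\\\hline
$\ell^1\not\subseteq X^*$ & of Banach density zero & non-empty (on $\ell^2$)\\
$\ell^1\not\subseteq X$ & not piecewise syndetic & of positive upper\\
 & & Banach density (on $c_0$)\\
arbitrary & in no essential idempotent & syndetic (on $\ell^1$)
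\end{tabular}
\end{center}

Finally, for spaces with an unconditional basis the three cases can be told apart exactly.

\begin{corollary}\label{uncond}
Let $X$ have an unconditional basis.

i) $X$ is reflexive if and only if, for every $T$ with property $\PBD$ and all $U$ and $r$, there is a Bohr neighbourhood $B$ such that $(B\cap\N)\setminus N_r(U)$ has Banach density zero.

ii) $X$ contains no copy of $\ell^1$ if and only if the same holds with ``is not piecewise syndetic'' in place of ``has Banach density zero''.
\end{corollary}

\section{Operators satisfying property $\PBD$}

In this section we regard $X$ as a real space. We use the Rosenthal--Dor theorem \cite{Ro,Do}: in a real or complex Banach space without a copy of $\ell^1$, every bounded sequence has a weakly Cauchy subsequence.

We need two facts about thin sets. First, a finite union of thin sets is thin, because $\sum_a|\widehat{\sigma_a}|^2$ is again the Fourier transform of a measure without atoms. Second, for a thin set $Z$ and a non-constant integer polynomial $q$,
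\begin{equation}\label{weyl}
\{k:q(k)\in Z\}\text{ has Banach density zero.}
\end{equation}
Indeed, the average of $|\widehat\sigma(q(k))|^2$ over an interval $I$ is at most
\[
\iint\Big|\frac1{|I|}\sum_{k\in I}e^{2\pi i q(k)(\theta-\theta')}\Big|\,d|\sigma|(\theta)\,d|\sigma|(\theta').
\]
Since $\theta-\theta'$ is irrational almost everywhere, Weyl's theorem shows that this tends to $0$ as $|I|\to\infty$.

\subsection{Linear relations}

Let $T$ have property $\PBD$ or an invariant probability measure with full support. Fix $U$ and $r$. Choose $y$ and $\varepsilon\in(0,1)$ so that $U$ contains the open ball $V(y,2\varepsilon)$. Indices $i,j$ run over $0,\dots,r$. For $n\in\Z_+^{r+1}$, define the weak$^*$ compact sets
\begin{align*}
\G&=\Big\{g\in(X^*)^{r+1}:\ \sum_i\norm{g_i}\le1,\ \sum_ig_i(y)\ge2\varepsilon\Big\},\\
\Lambda(n)&=\Big\{g\in\G:\ \sum_iT^{*n_i}g_i=0\Big\}.
\end{align*}

\begin{lemma}\label{HB}
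If $\bigcap_iT^{-n_i}U=\emptyset$, then $\Lambda(n)\ne\emptyset$.
\end{lemma}

\begin{proof}
Give $X^{r+1}$ the maximum norm. The point $(y,\dots,y)$ is at distance at least $2\varepsilon$ from the linear subspace $\{(T^{n_i}z)_i:z\in X\}$. Apply the Hahn--Banach theorem.
\end{proof}

Next we turn functionals into random variables, adapting the construction of invariant measures in \cite{GM,GL}. There are an invertible probability preserving system $(\Omega,\mu,S)$, a measurable $\rho:\Omega\to[0,\infty)$, a set $A$ with $\mu(A)>0$, and a linear map $\Phi$ from $X^*$ to the measurable functions, such that for every $\phi\in X^*$
\begin{equation}\label{model}
|\Phi\phi|\le\norm\phi\,\rho,\qquad \Phi(T^*\phi)=\Phi\phi\circ S,\qquad \Phi\phi\ge\phi(y)-\varepsilon\norm\phi\ \text{ on }A.
\end{equation}

If $T$ has an invariant measure with full support, take its natural extension, with factor map $\xi:\Omega\to X$. Put $\Phi\phi=\phi\circ\xi$, $\rho=\norm\xi$ and $A=\xi^{-1}V(y,\varepsilon)$.

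If $T$ has property $\PBD$, choose $x$ such that $E=N(x,V(y,\varepsilon))$ has positive upper Banach density. Take intervals which realize this density, with lengths and left endpoints tending to infinity. Let $\mu_0$ be a weak$^*$ cluster point, in the measures on $\beta\Z$, of the uniform measures on these intervals. It is invariant under the shift $S$, it is carried by $\beta\N\setminus\N$, and $\mu_0(\overline E)>0$. For $\omega\in\beta\N\setminus\N$ put $\rho(\omega)=\lim_{n\to\omega}\norm{T^nx}$. The set $\Omega=\{\rho<\infty\}$ contains $A=\overline E\setminus\Z$ and satisfies $S\Omega\subseteq\Omega$, so it is invariant up to a null set. Normalize $\mu_0$ on $\Omega$ and put $\Phi\phi(\omega)=\lim_{n\to\omega}\phi(T^nx)$. We call this the \emph{orbit model}.

Write $\norm f_0=\int\min(|f|,1)\,d\mu$, and give $\G$ the pseudometric
\[
d_\Phi(g,g')=\sum_i\norm{\Phi g_i-\Phi g_i'}_0 .
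\]
By \eqref{model},
\begin{equation}\label{approx}
\Big\|\sum_i\Phi g_i\circ S^{n_i}\Big\|_0\le d_\Phi(g,g')\qquad\text{for }g\in\G,\ g'\in\Lambda(n).
\end{equation}

The next proposition is the main step. The functions $\Phi g_i$ need not be integrable, so orthogonality cannot be applied to them directly. But in a sum which nearly vanishes, one large term forces a second one, and pairwise independence makes this unlikely.

\begin{proposition}\label{key}
There are $\eta>0$ and a Bohr neighbourhood $B$ with the following property. For each $g\in\G$ there is a thin set $Z_g$ such that, if $n_i-n_j\in B\setminus Z_g$ for all $i\ne j$, then $d_\Phi(g,g')\ge\eta$ for every $g'\in\Lambda(n)$.
\end{proposition}

\begin{proof}
The eigenfunctions of $S$ span a dense subspace of $L^2(\mathcal K)$, where $\mathcal K$ is an invariant $\sigma$-algebra. Let $\E$ be the conditional expectation on $\mathcal K$. If $v,v'\in L^2$ and $\E v=0$, then $n\mapsto\langle v\circ S^n,v'\rangle$ is the Fourier transform of a measure without atoms. These standard facts do not require ergodicity.

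As $M\to\infty$, $\E1_{\{\rho>M\}}$ decreases to $0$ almost everywhere. Hence there are $M,\tau>0$ such that the set
\[
C=\Big\{\E1_A\ge\tau,\ \E1_{\{\rho>M\}}\le\frac1{2r}\Big\}\in\mathcal K
\]
has positive measure. Let $\eta>0$ be small. Approximating $1_C$ by a finite sum of eigenfunctions, we find a Bohr neighbourhood $B$ such that
\begin{equation}\label{almostinv}
\mu(C\triangle S^{-n}C)<\eta\qquad(n\in B).
\end{equation}
The constants implied by $O(\cdot)$ below depend only on $r,M,\tau,\varepsilon$.

Given $g\in\G$, put
\[
f_i=\Phi g_i,\quad D_i=C\cap\{|f_i|>rM+1\},\quad h_i=f_i1_{C\setminus D_i},\quad u_i=\E h_i,\quad v_i=h_i-u_i,
\]
and let $v=1_{\{\rho>M\}}-\E1_{\{\rho>M\}}$. Let $Z_g$ be the set of $n$ for which one of the numbers $|\langle v\circ S^n,1_{D_i}\rangle|$, $|\langle v_j\circ S^n,v_i\rangle|$ is at least $\eta$. This set is thin.

Let $n_i-n_j\in B\setminus Z_g$ for $i\neq j$, and put $F=\sum_if_i\circ S^{n_i}$. By \eqref{approx}, it suffices to derive a contradiction from $\norm F_0<\eta$.

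\medskip
\textbf{Fact 1:} $\mu(D_i)=O(\eta)$.

Suppose that $S^{n_i}\omega\in D_i$ and $|F(\omega)|<1$. Then $\rho(S^{n_j}\omega)\ge|f_j(S^{n_j}\omega)|>M$ for some $j\ne i$. Hence
\[
\mu(D_i)\le\eta+\sum_{j\ne i}\big\langle1_{\{\rho>M\}}\circ S^{n_j-n_i},1_{D_i}\big\rangle .
\]
In each term write $1_{\{\rho>M\}}=v+\E1_{\{\rho>M\}}$. The first summand contributes at most $\eta$. By \eqref{almostinv} and the definition of $C$, the second contributes at most $\mu(D_i)/(2r)+\eta$. Thus $\mu(D_i)\le\mu(D_i)/2+(2r+1)\eta$, which proves Fact 1.

\medskip
\textbf{Fact 2:} $\norm{\sum_iu_i\circ S^{n_i}}_2^2+\sum_i\norm{v_i}_2^2=O(\eta)$.

The function $H=\sum_ih_i\circ S^{n_i}$ is bounded by $(r+1)(rM+1)$. By \eqref{almostinv} and Fact 1, outside a set of measure $O(\eta)$ either all the points $S^{n_i}\omega$ lie in the respective sets $C\setminus D_i$, or none lies in $C$. In the first case $H=F$, and in the second $H=0$. Hence $\norm H_2^2=O(\eta)$. On the other hand, orthogonality and the definition of $Z_g$ give
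\[
\norm H_2^2\ge\Big\|\sum_iu_i\circ S^{n_i}\Big\|_2^2+\sum_i\norm{v_i}_2^2-r(r+1)\eta .
\]
This proves Fact 2.

\medskip
Let $a_i=g_i(y)-\varepsilon\norm{g_i}$, so that $f_i\ge a_i$ on $A$ and $\sum_ia_i\ge\varepsilon$. Put $\varepsilon'=\varepsilon/(2r+2)$ and $W_i=C\cap\{u_i<a_i-\varepsilon'\}\in\mathcal K$. On $(A\cap W_i)\setminus D_i$ we have $v_i>\varepsilon'$. Therefore Facts 1 and 2 give
\[
\tau\mu(W_i)\le\int_{W_i}\E1_A\,d\mu=\mu(A\cap W_i)=O(\eta).
\]
The set $\bigcap_iS^{-n_i}(C\setminus W_i)$ thus has measure at least $\mu(C)-O(\eta)$, and on it $\sum_iu_i\circ S^{n_i}\ge\varepsilon/2$. Fact 2 now gives $\mu(C)=O(\eta)$. This is false for a sufficiently small $\eta$, which can be chosen independently of $g$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Under (H), the space $(\G,d_\Phi)$ is totally bounded. In the first case of (H) we use the orbit model. Every bounded sequence $(\phi_k)$ in $X^*$ has a weakly Cauchy subsequence. Along it, $\Phi\phi_k$ converges pointwise, because $\phi\mapsto\Phi\phi(\omega)$ is an element of $X^{**}$. In the second case the same holds along a weak$^*$ convergent subsequence. Pointwise convergence implies convergence for $\norm\cdot_0$.

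Take $\eta$ and $B$ from Proposition \ref{key}. Cover $\G$ by finitely many open $d_\Phi$-balls of radius $\eta$ with centres $g\in\G$, and let $Z$ be the union of the corresponding sets $Z_g$. If $n_i-n_j\in B\setminus Z$ for all $i\ne j$, then $\Lambda(n)$ misses all these balls, so it is empty. Lemma \ref{HB} gives the first assertion. The second follows from \eqref{weyl}, applied to the polynomials $p_i-p_j$. \qed

\subsection{Proof of Theorem \ref{HJ}}

We need an identity in the group ring $\Z[G]$ of an abelian group $G$, whose basis elements we denote by $[z]$. Its proof is a form of Bergelson's PET induction \cite{Be87}.

\begin{lemma}\label{identity}
Let $P$ be a finite set of $G$-valued set-polynomials of degree at most $d$ on an infinite set $I$. There are elements $a_\gamma\in\Z[G]$, indexed by finitely many non-empty finite sets $\gamma\subseteq I$, such that $\sum_\gamma a_\gamma[p(\gamma)]=1$ for all $p\in P$.
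\end{lemma}

\begin{proof}
The \emph{leading part} of a non-zero $p$ of degree $k$ is the array $(c_F)_{|F|=k}$. Let $w_k$ be the number of distinct leading parts of the members of $P$ of degree $k$. We use induction on $(w_d,\dots,w_1)$, ordered lexicographically. Fix $b\in I$. If $P\subseteq\{0\}$, take $a_{\{b\}}=1$.

Otherwise, let $q$ be a non-zero member of $P$ of least degree. On $I'=I\setminus\{b\}$, put $p^b(\gamma)=p(\gamma\cup\{b\})-p(\{b\})$. Its coefficients are $c_F+c_{F\cup\{b\}}$. Consider the following family on $I'$:
\[
P'=\{p-q,\ p^b-q:\ p\in P\setminus\{0\}\}.
\]
Let $k$ be the largest number among $\deg q$ and the degrees of those $p$ whose leading part vanishes on $I'$. If $\deg p>k$, both polynomials derived from $p$ have the same degree as $p$, and their leading part is the restriction of that of $p$. If $\deg p<k$, they have degree less than $k$. If $\deg p=k$, they have degree at most $k$, and their common part of degree $k$ depends only on the leading part of $p$. This part vanishes for at least one $p$ of degree $k$. So $w_k$ decreases, and no $w_j$ with $j>k$ increases.

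Apply the induction hypothesis to $P'$ and absorb the factors $[-q(\gamma)]$ into the coefficients. We obtain $a_\gamma$ such that $\sum a_\gamma[p(\gamma)]=\sum a_\gamma[p^b(\gamma)]=1$ for all non-zero $p\in P$. Then
\[
\sum_\gamma a_\gamma[p(\gamma)]-\sum_\gamma a_\gamma[p(\gamma\cup\{b\})]+[p(\{b\})]=1
\]
holds for these $p$, and it holds trivially for $p=0$.
\end{proof}

Apply the lemma to $r+1$ set-polynomials on $\N$ whose coefficients are distinct generators of a free abelian group. The resulting identity involves only subsets of some $\{1,\dots,M\}$. A group homomorphism specializes it to any integer valued set-polynomials $q_0,\dots,q_r$ of degree at most $d$ on $\{1,\dots,M\}$. Let $[n]$ act by composition with $S^n$. Since $\norm\cdot_0$ is subadditive and $S$-invariant, for all measurable $f_i$ we get
\begin{equation}\label{extrap}
\Big\|\sum_if_i\Big\|_0\le K\max_{\emptyset\ne\alpha\subseteq\{1,\dots,M\}}\Big\|\sum_if_i\circ S^{q_i(\alpha)}\Big\|_0,
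\end{equation}
where $M$ and $K$ depend only on $r$ and $d$.

Partition the totally bounded space $\G$ into finitely many cells of $d_\Phi$-diameter less than $\varepsilon\mu(A)/K$. Suppose that the conclusion of the theorem fails for some $p_0,\dots,p_r$ on $\{1,\dots,N\}$. By Lemma \ref{HB}, we can colour each non-empty $\gamma$ by a cell which meets $\Lambda(p_0(\gamma),\dots,p_r(\gamma))$. If $N$ is large in terms of $M$ and the number of cells, the finite unions theorem gives disjoint non-empty sets $\gamma_1,\dots,\gamma_M$ all of whose non-empty unions have the same colour.

Pick $g$ in that cell, and put $q_i(\alpha)=p_i(\bigcup_{l\in\alpha}\gamma_l)$. These are set-polynomials of degree at most $d$. By \eqref{approx} and \eqref{extrap}, $\norm{\sum_i\Phi g_i}_0<\varepsilon\mu(A)$. But $\sum_i\Phi g_i\ge\varepsilon$ on $A$, a contradiction. \qed

\subsection{Proof of Theorem \ref{tame}}

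We use the orbit model. Now $\G$ need not be totally bounded, and the following lemma serves as a substitute. It is a variant of the weak$^*$ strong regularity of duals of spaces without $\ell^1$, see \cite{GGMS}.

\begin{lemma}\label{fragment}
If $X$ contains no copy of $\ell^1$ and $\delta>0$, then every non-empty weak$^*$ closed set $K\subseteq\G$ has a non-empty relatively weak$^*$ open subset of $d_\Phi$-diameter at most $\delta$.
\end{lemma}

\begin{proof}
Suppose not. Put $c=\delta/(2r+2)$ and choose $M$ with $\mu(\rho\ge M)<c$. We construct non-empty relatively open sets $W_s\subseteq K$, indexed by finite binary words, starting from $W_\emptyset=K$.

Given $W_s$ for $|s|=k$, pick $g^s,\tilde g^s\in W_s$ with $d_\Phi(g^s,\tilde g^s)>\delta$. Then
\[
\sum_i\int_{\{\rho<M\}}2^{-k}\sum_{|s|=k}|\Phi(g_i^s-\tilde g_i^s)|\,d\mu>\delta/2 .
\]
So for some index $i_k$ the integrand exceeds $c$ at some point of $\{\rho<M\}$. By the definition of the orbit model, there is $x_k\in X$ with $\norm{x_k}<M$ such that the weak$^*$ continuous function $\psi_k(g)=g_{i_k}(x_k)$ satisfies
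\[
2^{-k}\sum_{|s|=k}|\psi_k(g^s)-\psi_k(\tilde g^s)|>c .
\]
Take small neighbourhoods of $g^s$ and $\tilde g^s$, and name them $W_{s0}$ and $W_{s1}$ in the appropriate order. We can arrange that their closures lie in $W_s$, that their diameters are less than $2^{-k}$ in a fixed metric for the weak$^*$ topology of $K$, and that
\[
2^{-k}\sum_{|s|=k}\Big(\inf_{W_{s1}}\psi_k-\sup_{W_{s0}}\psi_k\Big)>c .
\]
Each $b\in\{0,1\}^\N$ determines a point $g^b\in K$, which depends continuously on $b$. For the fair coin measure,
\[
\int\psi_k(g^b)\,(2b_{k+1}-1)\,db>c/2\qquad\text{for all }k.
\]
Along a subsequence, $i_k$ is constant and $(x_k)$ is weakly Cauchy. The functions $\psi_k(g^b)$ then converge pointwise and boundedly, hence in $L^2$. Since $2b_{k+1}-1\to0$ weakly, this is a contradiction.
\end{proof}

We use the IP polynomial Szemer\'edi theorem \cite{BMc} in the following form. Let $E\subseteq\Z_+$ have positive upper Banach density, and let $q_i$ be finitely many integer polynomials vanishing at $0$. Then the set of $h$ for which some $a\in E$ satisfies $a+q_i(h)\in E$ for all $i$ belongs to every idempotent $\uu\in\beta\N$. We also use the standard fact that $\lim_{h\to\uu}\lambda^{q(h)}=1$ for such a polynomial $q$ and $|\lambda|=1$, see \cite{Be96}.

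\medskip
\textbf{Fact 3:} Let $p$ be a polynomial pattern, $\uu$ an idempotent, $t\ge0$, and let $K'\subseteq\G$ be weak$^*$ closed. If $\Lambda(p(t+h))$ meets $K'$ for $\uu$-most $h$, then $\Lambda(p(t))$ meets $K'$.

Choose $g^h\in\Lambda(p(t+h))\cap K'$, and let $g\in K'$ be the weak$^*$ limit of $g^h$ along $\uu$. The polynomials $q_i(h)=p_i(t+h)-p_i(t)$ vanish at $0$ and are non-negative for large $h$. Let $z\in X$ and $\delta>0$. By property $\PBD$ and the theorem just quoted, for $\uu$-most $h$ there is $z_h$ with $T^{q_i(h)}z_h\in V(z,\delta)$ for all $i$. Since $\sum_ig_i^h(T^{p_i(t)}T^{q_i(h)}z_h)=0$, we get
\[
\Big|\sum_ig_i^h(T^{p_i(t)}z)\Big|\le\delta\max_i\norm{T^{p_i(t)}}.
\]
Letting $h\to\uu$ and then $\delta\to0$ shows that $g\in\Lambda(p(t))$. This proves Fact 3.

\medskip
Take $\eta$ and $B$ from Proposition \ref{key}, and put $R=\Z_+\setminus N_p(U)$. If i) fails, there is an essential idempotent $\uu$ for which
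\[
R_0=\{t\in B_p:R-t\in\uu\}
\]
is non-empty. Let $t\in R_0$. Then $\{h:R-(t+h)\in\uu\}\in\uu$ because $\uu$ is idempotent, and $B_p-t\in\uu$ by the standard fact above. Hence
\begin{equation}\label{star}
R_0-t\in\uu\qquad(t\in R_0).
\end{equation}

By Lemma \ref{HB} and Fact 3, $\Lambda(p(t))\ne\emptyset$ for every $t\in R_0$. Compactness and Zorn's lemma give a minimal weak$^*$ closed set $K\subseteq\G$ which meets all these sets. By Lemma \ref{fragment}, $K$ has a non-empty relatively open subset $W$ of $d_\Phi$-diameter less than $\eta$. By minimality, $K\setminus W$ misses $\Lambda(p(t))$ for some $t\in R_0$.

For $\uu$-most $h$, the set $\Lambda(p(t+h))$ misses $K\setminus W$ by Fact 3, and meets $K$ by \eqref{star}. So it meets $W$. Fix $g\in W$. By Proposition \ref{key}, for $\uu$-most $h$ one of the numbers $p_i(t+h)-p_j(t+h)$, $i\ne j$, lies in $Z_g$. By \eqref{weyl}, these $h$ form a set of Banach density zero. This is impossible because $\uu$ is essential, and i) follows.

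Let $B'$ be obtained from $B$ by halving its radius. If $B'_p\setminus N_p(U)$ is piecewise syndetic, then $(B'_p\setminus N_p(U))-t$ belongs to a minimal idempotent $\uu$ for some $t$ \cite[Theorem 4.43]{HS}. Taking limits along $\uu$ shows that $t\in B_p$. Minimal idempotents are essential, so this contradicts i). Thus $B'$ satisfies both i) and ii). \qed

\section{Operators with few return times}

We now prove Theorem \ref{examples} by building in a linear relation for each forbidden difference. We begin with a scheme of visiting times common to $c_0$ and $\ell^1$. The use of geometrically growing blocks is borrowed from Bayart and Ruzsa \cite{BR}.

\subsection{Blocks and windows}

Fix $r\ge2$. A \emph{progression} will mean a sequence $s_i=s_0+in$, $0\le i\le r$, of non-negative integers, where $n\in\Z\setminus\{0\}$. The \emph{blocks} are the intervals
\[
J_j=\big[10^j,(1+\tfrac1{2r})10^j\big],\qquad j\ge1.
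\]
Suppose that for each $k\ge1$ we are given a set $E_k$ of positive upper Banach density and positive integers $M_k,L_k,q_k$ with
\begin{equation}\label{data}
2^{L_k}\ge k(r+2)M_k,\qquad q_k>2L_k .
\end{equation}
Choose $j_k$ so large that every $s\ge10^{j_k}$ satisfies
\begin{equation}\label{far}
s\ge16r(M_k+q_k+2^{L_k}),\qquad 2^{s/(4r)}\ge k(1+s+M_k).
\end{equation}
Say that $J_j$ has \emph{level} $k$ if $j\ge j_k$ and $j\equiv2^{k-1}\pmod{2^k}$. A block has at most one level.

Some residue class modulo $q_k$ meets $E_k$ in a set of positive upper Banach density. Hence there is $c_k>0$ such that, for each $J_j$ of level $k$, we can choose at least $c_k10^j$ multiples of $q_k$ in $[10^j,(1+\frac1{8r})10^j]$, all lying in one translate of $E_k$. Let $A_k$ be the set of all numbers so chosen. It has positive lower density.

The \emph{windows} of level $k$ are the intervals $[m,m+L_k)$, $m\in A_k$. Each window lies in a block, and distinct windows are disjoint and not adjacent.

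\begin{lemma}\label{pivot}
i) If some term of a progression lies outside the windows, we can select such a term $s$, called the \emph{pivot}, so that $s\ge\frac12\max_is_i\ge|n|$ and either $s$ lies in no block or all terms lie in one block.

ii) If all terms lie in windows, these windows have the same level $k$, and
\[
s_i=m_i+u+it,\qquad m_i\in A_k,\quad 0\le u+it<L_k.
\]
The number $h=n-t$ is a multiple of $q_k$. Either $h=0$, or $E_k$ contains a progression with difference $h$.

iii) If $m\in A_k$ and $s>m$ lies outside the block of $m$, then $s-m\ge s/(4r)$.
\end{lemma}

\begin{proof}
Let $s^*$ be the largest term. Suppose that all terms which are at least $s^*/2$ lie in blocks. They then lie in the same block $J_j$, and since $r\ge2$ they include the two largest terms. So $|n|\le10^j/(2r)$, and every term is at least $s^*-10^j/2\ge s^*/2$. Thus the whole progression lies in $J_j$. This proves i), and it shows that in ii) all terms lie in one block.

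In ii), write $s_i=m_i+u_i$ with $0\le u_i<L_k$. The second differences of $(u_i)$ are multiples of $q_k$ of modulus less than $2L_k$, so they vanish. Hence $(u_i)$ and $(m_i)$ are arithmetic sequences, which gives ii).

In iii), $m/s\le(1+\frac1{8r})/(1+\frac1{2r})\le1-\frac1{4r}$.
\end{proof}

\subsection{An operator on $c_0$}

\begin{proposition}\label{czero}
Let $r\geq2$ and $R\subseteq\N$. Suppose that for every $L$ some set of positive upper Banach density contains no progression whose difference $h\ne0$ satisfies $\dist(h,R)<L$. Then there are a frequently hypercyclic operator on $c_0$ and a set $U$ with $N_r(U)\cap R=\emptyset$.
\end{proposition}

\begin{proof}
Consider families $x=(a,(b_{n,i})_{n\in R,\,0\le i\le r})$ of scalar sequences on $\Z_+$ such that
\begin{equation}\label{rel0}
a(s)=\sum_ib_{n,i}(s+in)\qquad(s\ge0,\ n\in R).
\end{equation}
Let $X$ consist of those $x$ for which the numbers $2^{-s}a(s)$ and $2^{-s}b_{n,i}(s)$, taken together, form a family vanishing at infinity. Give $X$ the supremum norm of this family.

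Call a coordinate \emph{free} unless it is $b_{n,r}(s)$ with $s\ge rn$. The free coordinates determine the others by \eqref{rel0}, and
\[
2^{-s-rn}|b_{n,r}(s+rn)|\le2^{-rn}2^{-s}|a(s)|+\sum_{i<r}2^{-s-in}|b_{n,i}(s+in)| .
\]
So the weighted free coordinates define an isomorphism of $X$ onto $c_0$. Let $T$ shift all sequences one step to the left. Then $\norm T\le2$.

The open set
\[
U=\Big\{x:\ |a(0)|>\tfrac12,\ \sup_{n,i}|b_{n,i}(0)|<\tfrac1{2r+2}\Big\}
\]
is non-empty, because the coordinates involved are free. By \eqref{rel0} with $s=0$, $N_r(U)\cap R=\emptyset$.

Take a dense sequence $(y_k)$ in $X$ such that each $y_k$ has finitely many non-zero free coordinates. All unweighted coordinates of $y_k$ are then bounded by some integer $M_k$. Choose $L_k$ and $q_k$ as in \eqref{data}, and let $E_k$ be given by the hypothesis with $L=L_k$.

We define a vector $x$. On a window $[m,m+L_k)$ of level $k$, its coordinates at position $m+u$ are those of $y_k$ at position $u$. Outside the windows all coordinates are zero, with one exception. If $n\in R$ and $s+in$ is the pivot of the progression $s,s+n,\dots,s+rn$, then $b_{n,i}(s+in)$ is chosen so that \eqref{rel0} holds. Each coordinate of $b_{n,i}$ occurs in at most one equation, so there is no conflict.

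If a progression with difference $n\in R$ has no pivot, then $h=0$ in Lemma \ref{pivot} ii). The progression then lies in a single window, and \eqref{rel0} is inherited from $y_k$. Thus $x$ satisfies all the equations.

On blocks of level $k$, the coordinates of $x$ are bounded by $(r+1)M_k$. By \eqref{far} and Lemma \ref{pivot} i), those at any position $s$ are bounded by $s$. For fixed $s$ we have $b_{n,i}(s)\to0$ as $n\to\infty$. Inside a window this holds because $y_k\in X$, and outside the windows because pivots are at least $n$. Hence $x\in X$.

For $m\in A_k$, Lemma \ref{pivot} iii), \eqref{data} and \eqref{far} give
\[
\norm{T^mx-y_k}\le\max\Big(\frac{(r+2)M_k}{2^{L_k}},\ \sup_{s\ge10^{j_k}}\frac{s+M_k}{2^{s/(4r)}}\Big)\le\frac1k .
\]
So $x$ is frequently hypercyclic.
\end{proof}

\textbf{Proof of Theorem \ref{examples} ii).}
Fix an irrational $\alpha$ and a compact set $C\subseteq\T=\mathbb R/\Z$ of measure greater than $1/2$ which misses the countable set $\{t^2\alpha:t\in\Z\}$. Put $\psi_l=\max(0,1-l\dist(\cdot,C))$. Weyl's estimate for quadratic exponential sums is uniform in the linear term. Hence there are disjoint intervals $I_l\subseteq\N$ with $|I_l|\ge l$ and
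\[
\Big|\frac1{|I_l|}\sum_{n\in I_l}\Big(\psi_l(n^2\alpha)-\int\psi_l\Big)\lambda^n\Big|<\frac1l\qquad\text{whenever }|\lambda|=1 .
\]
Let $R=\bigcup_l\{n\in I_l:\psi_l(n^2\alpha)>0\}$.

For every Bohr neighbourhood $B$ there is an almost periodic sequence $\chi$ with $0\le\chi\le1_B$ and positive mean $m(\chi)$. The average of $\psi_l(n^2\alpha)\chi(n)$ over $I_l$ is $m(\chi)\int\psi_l+o(1)$. So $R\cap B$ has positive upper Banach density.

It remains to check the hypothesis of Proposition \ref{czero} for $r=2$. Given $L$, let $c=\min_{|t|<L}\dist(t^2\alpha,C)>0$. Choose $q>L$ such that $\dist(n^2\alpha,C)<c/2$ for all $n\in R$ with $n>q-L$. By Weyl's theorem, the set
\[
\Big\{m\in q\N:\ \norm{m^2\alpha/2}_\T<\frac c{16L},\ \norm{m\alpha}_\T<\frac c{16L}\Big\}
\]
has positive density. Suppose that it contains a progression with difference $h\ne0$, and let $|t|<L$. By \eqref{furst}, $\norm{h^2\alpha}_\T<c/(4L)$, and also $\norm{h\alpha}_\T<c/(8L)$. Hence $\norm{(h+t)^2\alpha-t^2\alpha}_\T<c/2$. Since $h+t$ is negative or exceeds $q-L$, it follows that $h+t\notin R$. \qed

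\subsection{An operator on $\ell^1$}

We prove Theorem \ref{examples} i). The operator will be multiplication by the variable on a completion of the polynomials, as in the constructions of Read type used in \cite{BM}. The new difficulty is that a progression with forbidden difference may now run through several windows. The relation for a large difference must therefore be compatible with those for smaller ones.

\medskip
\emph{The data.} Furstenberg's correspondence principle \cite{Fu} gives an invertible system $(\Omega,\mu,S)$ and a set $A$ of positive measure with the following property: if $A(n)=\bigcap_iS^{-in}A$ has positive measure, then $n$ is the common difference of an $(r+1)$-term progression in $E$. Put $R=\{n\in\Z:\mu(A(n))=0\}$, and note that $0\notin R$. We shall arrange that $N_r(U)\cap R=\emptyset$.

Let $P_k=\sum_aP_{k,a}\zeta^a$ enumerate the non-zero polynomials with rational coefficients (Gaussian rational in the complex case), each repeated infinitely often. Choose an integer $C_k\ge1+\sum_a(1+a)|P_{k,a}|$. Choose $L_k$ so that the first condition of \eqref{data} holds with $M_k=C_k(1+L_k)$. Then
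\begin{equation}\label{Pk}
\sum_a|P_{k,a}|(1+u+a)\le M_k\qquad(0\le u\le L_k).
\end{equation}
Choose increasing integers $H_k>L_k+\deg P_k$, and integers $q_k\ge3H_k$ such that $q_k$ divides $q_{k+1}$.

To define $E_k$, take the product of copies of $\Omega$ indexed by the integers $t\notin R$ with $|t|<L_k$, and consider its subset $\prod_tA(t)$. Let $E_k$ be the set of times at which a suitable point visits this subset. By the ergodic theorem, the point can be chosen so that $E_k$ has positive density, and so that it lies in no finite intersection of translates of the subset which has measure zero.

If $E_k$ contains a progression with difference $h$, then $\bigcap_iS^{-ih}A(t)$ has positive measure for each of these $t$. This intersection is contained in $A(h+t)$. So for every such $h$, and trivially for $h=0$,
\begin{equation}\label{closed}
|t|<L_k,\quad h+t\in R\quad\Longrightarrow\quad t\in R .
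\end{equation}

\medskip
\emph{The operator.} For $s\ge0$, let $m$ be the largest element of $\bigcup_kA_k$ with $m\le s$, and let $k$ be its level. Put
\[
w(s)=\min\big(1+s,\ 2^{s-m}/k\big),
\]
and put $w(s)=1+s$ if there is no such $m$. By \eqref{data}, \eqref{far} and Lemma \ref{pivot} iii):
\begin{itemize}
\item $w(m+u)=2^u/k$ in a window of level $k$;
\item $w(s)\ge(r+2)M_k$ at the other points of a block of level $k$;
\item $w(s)=1+s$ outside the blocks;
\item $w(s+1)\le2w(s)$ unless a window starts at $s+1$.
\end{itemize}
Define polynomials
\[
f_s=\begin{cases}(\zeta^s-\zeta^uP_k)/w(s)&\text{if }s=m+u,\ m\in A_k,\ 0\le u<L_k,\\ \zeta^s/w(s)&\text{if $s$ lies in no window.}\end{cases}
\]
Since $\deg f_s=s$, they form a basis of the space of polynomials. Put $\norm{\sum c_sf_s}=\sum|c_s|$. The completion $X$ is isometric to $\ell^1$.

Induction on $s$ gives $\norm{\zeta^s}\le1+s$. This is clear outside the windows, and in a window $\norm{\zeta^s}\le2^{L_k}+M_k\le s$ by \eqref{Pk} and \eqref{far}. Consequently $\norm{P_k}\le C_k$, and $\norm{\zeta^uP_k}\le M_k$ for $u\le L_k$.

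Let $T$ be multiplication by $\zeta$. We bound $\norm{Tf_s}$ in three cases.
\begin{itemize}
\item If $s$ and $s+1$ lie in the same window, or both lie outside the windows, then $\norm{Tf_s}=w(s+1)/w(s)\le2$.
\item If $s$ is the last point of a window of level $k$, then $\norm{Tf_s}\le(w(s+1)+M_k)/w(s)\le3$.
\item If $s+1\in A_k$, then $\norm{Tf_s}\le(1+C_k)/w(s)\le1$.
\end{itemize}
So $T$ extends to a bounded operator on $X$. For $m\in A_k$ we have $\norm{T^m1-P_k}=1/k$. Hence the constant polynomial $1$ is a frequently hypercyclic vector.

\medskip
\emph{The relations.} Identify a linear form $\varphi$ on the polynomials with the sequence $\varphi(s)=\varphi(\zeta^s)$. Call $\varphi$ \emph{admissible} if $|\varphi(s)|\le w(s)$ outside the windows and
\begin{equation}\label{rule}
\varphi(m+u)=\sum_aP_{k,a}\,\varphi(u+a)\qquad(m\in A_k,\ 0\le u<L_k).
\end{equation}
An admissible form has norm at most $1$, so $|\varphi(s)|\le1+s$ for all $s$. The right side of \eqref{rule} involves only positions less than $H_k$, and $H_k<m/2$.

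\medskip
\textbf{Fact 4:} There are tuples $\varphi^n=(\varphi^n_0,\dots,\varphi^n_r)$, $n\in R$, such that:
\begin{itemize}
\item[(a)] each $\varphi^n_i$ is admissible and $\varphi_i^n(0)=1$;
\item[(b)] if $t\in R$, $|t|<L_l$ and $n\equiv t\pmod{q_l}$, then $\varphi^n=\varphi^t$ on $[0,H_l)$;
\item[(c)] $\sum_i\varphi^n_i(s_i)=0$ for every progression $(s_i)$ with difference $n$.
\end{itemize}

We use induction on $|n|$. Call $(l,t)$ an \emph{ancestor} of $n$ if it is as in (b) and $t\neq n$. In that case $|n|>q_l-L_l\ge2H_l>|t|$. In particular, $n$ has finitely many ancestors.

If $n$ has an ancestor, take the ancestor $(l_0,t_0)$ with $l_0$ largest, put $H=H_{l_0}$, and prescribe $\varphi^n=\varphi^{t_0}$ on $[0,H)$. Otherwise put $H=1$ and prescribe $\varphi_i^n(0)=1$. In both cases $H\le|n|$, and the prescribed values have modulus at most $H\le1+|n|/2$.

For $s\ge H$, define $\varphi_i^n(s)$ as follows. In a window, use \eqref{rule}. If $s$ is the pivot of a progression with difference $n$ and is its term of index $i$, choose the value which makes (c) hold for that progression. In all other cases use $0$.

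This is a legitimate recursion on $s$. Indeed, the terms of a progression with pivot $s$ are at most $2s$. So the values needed at the other terms are prescribed, or zero, or given by \eqref{rule} from positions less than $s$.

We check the bounds along the same recursion. By \eqref{Pk}, values in windows of level $k$ have modulus at most $M_k$. Let $s$ be a pivot.
\begin{itemize}
\item If its progression lies in one block, then all terms are at least $|n|\ge H$, so none carries a prescribed value. The value at $s$ has modulus at most $rM_k\le w(s)$ if the block has level $k$, and is zero if the block has no level.
\item If $s$ lies in no block, at most one term carries a prescribed value, of modulus at most $1+s/2$. By \eqref{far}, the window values contribute at most $r\cdot2s/(16r)$. The total is at most $1+s=w(s)$.
\end{itemize}
This proves (a).

Property (b) is trivial if $t=n$. If $(l,t)$ is an ancestor, then $l\le l_0$ and $t_0\equiv n\equiv t\pmod{q_l}$. Property (b) for $t_0$ gives $\varphi^n=\varphi^{t_0}=\varphi^t$ on $[0,H_l)$.

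We prove (c) by induction on the largest term of the progression. If the progression has a pivot, the pivot is at least $|n|\ge H$, and (c) holds by construction. Otherwise write $s_i=m_i+u+it$ as in Lemma \ref{pivot} ii). Then $|t|<L_k$ and $n\equiv t\pmod{q_k}$, and $t\in R$ by \eqref{closed}. By \eqref{rule} and (b),
\[
\sum_i\varphi_i^n(s_i)=\sum_aP_{k,a}\sum_i\varphi_i^t(u+a+it).
\]
If $t\ne n$, the inner sums vanish by (c) for $t$. If $t=n$, they vanish because these progressions have smaller largest terms. This proves Fact 4.

\medskip
Let $U$ be the open ball of radius $1$ about the polynomial $1$. By (a), $\operatorname{Re}\varphi_i^n>0$ on $U$. For positive $n\in R$, (c) gives $\sum_i\varphi_i^n(T^{in}z)=0$ for all polynomials $z$, and hence for all $z\in X$. So the points $z,T^nz,\dots,T^{rn}z$ cannot all lie in $U$, and $n\notin N_r(U)$. \qed

\subsection{An operator on Hilbert space}

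We prove Theorem \ref{examples} iii). The first step follows ideas of K\v r\'\i\v z \cite{Kr} and Katznelson \cite{Ka}.

\medskip
\textbf{Fact 5:} For each $k$ there are a finite set $R_k\subseteq\N$, an integer $Q_k\ge2$, a function $\chi_k:\{0,\dots,Q_k-1\}\to\{\pm1\}$, and a subset $D_k$ of its domain with $|D_k|\le2^{-k-1}Q_k$, such that:
\begin{itemize}
\item for each $\beta\in\T^k$, some $n\in R_k$ satisfies $\max_l\norm{n\beta_l}_\T<1/k$;
\item if $0\le m<Q_k$, $m\notin D_k$ and $n\in R_k$, then $m+n<Q_k$ and $\chi_k(m+n)=-\chi_k(m)$.
\end{itemize}

Put $F(\theta)=\sum_{j\le N}\cos2\pi\theta_j$ on $\T^N$. By the central limit theorem, we can take $N$ so large that $\{|F|\le2k+2\pi\}$ has measure less than $2^{-k-2}$. Let $1,\alpha_1,\dots,\alpha_N$ be rationally independent, and consider the $n\in\N$ such that
\begin{equation}\label{hamming}
\norm{n\alpha_j-1/2}_\T<1/N\quad\text{for all but at most $k$ indices }j .
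\end{equation}
Given $\beta\in\T^k$, we can delete at most $k$ of the $\alpha_j$ so that the others are rationally independent modulo the span of $1,\beta_1,\dots,\beta_k$. By Kronecker's theorem, some $n$ satisfies both \eqref{hamming} and $\max_l\norm{n\beta_l}_\T<1/k$. By compactness, a finite set $R_k$ of such $n$ serves for all $\beta$.

Now move $\alpha$ to a nearby rational point, keeping \eqref{hamming} for $n\in R_k$. Then $|F(\theta+n\alpha)+F(\theta)|\le2k+2\pi$ for all $\theta$ and all $n\in R_k$. By averaging, there is a $\theta$ for which the periodic set $\{m:|F(\theta+m\alpha)|\le2k+2\pi\}$ has density less than $2^{-k-2}$. Let $\chi_k(m)$ be the sign of $F(\theta+m\alpha)$, with the value $1$ at zeros, and let $Q_k$ be a large multiple of the period. Let $D_k$ consist of the points of this periodic set below $Q_k$ and the last $\max R_k$ integers below $Q_k$. This proves Fact 5.

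\medskip
Choose integers $W_k\ge|R_k|$ such that $W_kQ_k$ divides $W_{k+1}$. The set $R=\bigcup_kW_kR_k$ meets every Bohr neighbourhood.

Let $\omega$ be a Haar distributed element of $\varprojlim\Z/W_kQ_k\Z$, and let $\kappa$ be an independent uniform sign. Put $d_k(\omega)=\lfloor(\omega\bmod W_kQ_k)/W_k\rfloor$ and, for $s\ge0$ and $n\in R_k$,
\[
a(s)=\kappa\prod_k\chi_k(d_k(\omega+s))\chi_k(d_k(\omega)),\qquad b_{k,n}(s)=a(s)+a(s+nW_k).
\]
Since $\sum1/W_k<\infty$, almost surely all but finitely many factors in each product equal $1$. The process $\xi=(a,(b_{k,n}))$ is stationary. By Fact 5, $b_{k,n}(s)=0$ unless $d_k(\omega+s)\in D_k$.

By the Borel--Cantelli lemma, almost surely, for all large $k$, we have $b_{k,n}(s)=0$ for all $s\le W_k$ and $n\in R_k$. As $\sum_k|R_k|4^{-W_k}<\infty$, $\xi$ lies almost surely in the Hilbert space with squared norm
\[
\sum_{s\geq0}4^{-s}\Big(|a(s)|^2+\sum_{k,n}|b_{k,n}(s)|^2\Big).
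\]
The law of $\xi$ is invariant under the left shift $T$. Let $X$ be the closed linear span of its support. This subspace is invariant under $T$.

Let $y=\sum c_ly_l$ be a finite combination of points of the support. If the $\xi_l$ are independent copies of $\xi$, the law of $\sum c_l\xi_l$ is invariant and charges every neighbourhood of $y$. By the ergodic theorem, $T|_X$ has property $\PBD$.

With probability at least $1/4$, $a(0)=1$ and all $b_{k,n}(0)$ vanish. So the open set
\[
U=\Big\{x\in X:\ \operatorname{Re}a(0)>\tfrac12,\ \sup_{k,n}|b_{k,n}(0)|<1\Big\}
\]
is non-empty. The identity $b_{k,n}(0)=a(0)+a(nW_k)$ holds on all of $X$. Hence $N_1(U)\cap R=\emptyset$. \qed

\section{A characterization of reflexivity}

\textbf{Proof of Corollary \ref{uncond}.}
The ``only if'' parts follow from Theorems \ref{main} and \ref{tame}.

Apply Theorem \ref{examples} i) with $r=2$ and $E=\{m:\norm{m^2\alpha/2}_\T<1/16\}$, where $\alpha$ is irrational. By \eqref{furst}, the resulting operator on $\ell^1$ has $N_2(U)\subseteq\{k:\norm{k^2\alpha}_\T<1/4\}$. By Weyl's theorem, $(B\cap\N)\setminus N_2(U)$ is then syndetic for every Bohr neighbourhood $B$. So the recurrence conditions in both i) and ii) fail on $\ell^1$. The condition in i) also fails on $c_0$, by Theorem \ref{examples} ii).

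A failure on $Y$ passes to every space $Y\oplus Y'$. Indeed, $T\oplus I$ has property $\PBD$, and its return sets for $U\times Y'$ are those of $T$ for $U$.

It remains to quote the theorems of James \cite[\S3.3]{AK}. A non-reflexive space with an unconditional basis has a complemented copy of $c_0$ or of $\ell^1$. If such a space contains $\ell^1$, then it has a complemented copy of $\ell^1$. \qed

\medskip
If $x$ is a reiteratively hypercyclic vector, its orbit visits every non-empty open set with positive upper Banach density $\overline{Bd}$. In that case
\[
N_r(U)=\Big\{k\ge0:\ \overline{Bd}\Big(\Big\{a:T^ax\in\bigcap_{i=0}^rT^{-ik}U\Big\}\Big)>0\Big\}.
\]
Our results therefore also describe the sets which occur in Puig's characterization of reiterative hypercyclicity \cite{Pu}.

\begin{question}
Let $T$ have property $\PBD$ on a Hilbert space and let $r\ge2$. Must $N_r(U)$ contain a positive difference of two elements of every infinite set of integers? This holds for $r=1$. Theorem \ref{main} gives no information when all the differences lie in the thin set $Z$.
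\end{question}

\end{document}
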